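\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{pifont}
\usepackage[colorlinks=true,allcolors=purple]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{addition}[lemma]{Addition to the main theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newenvironment{Enumerate}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}
\newenvironment{Ilist}{\begin{itemize}[label=$\triangleright$,leftmargin=15pt]}{\end{itemize}}
\newcounter{StepsCount}
\newenvironment{Elist}{\begin{list}{\ding{\value{StepsCount}}}{\usecounter{StepsCount}%
  \leftmargin=0pt \labelwidth=12pt \itemindent=\labelwidth \itemsep=5pt}%
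  \setcounter{StepsCount}{191}}{\end{list}}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\DD}{\,\mathrm{d}}
\newcommand{\DE}{\mathrel{\mathop:}=}
\DeclareMathOperator{\RE}{Re}\renewcommand{\Re}{\RE}
\DeclareMathOperator{\IM}{Im}\renewcommand{\Im}{\IM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{flushleft}
{\Large\textbf{The exact range of the Weyl coefficient of a canonical\\[1ex] system, and sharp bounds for its argument}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2ex}
{\small
\textbf{Abstract.}
Let $q_H$ be the Weyl coefficient of a two-dimensional canonical system $y'=zJHy$, and let $M$ be the primitive of $H$. Langer, Pruckner and Woracek proved that $\Im q_H(ir)/|q_H(ir)|$ tends to $0$ as $r\to\infty$ precisely when $d(t)=\det M(t)/(m_1m_2)(t)$ tends to $0$ as $t\to0$. Reiffenstein made this quantitative up to universal constants.

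We determine the set of all values of $q_H(ir)$ that are compatible with a given matrix $M(t)$. It is a closed hyperbolic disc of radius $\log(\delta+1/\delta)$, where $\delta=r\sqrt{\det M(t)}$. At $\delta=1$ it follows that $\Im q_H/|q_H|$ lies between $\frac12\sqrt d$ and $2\sqrt d$. Both constants are optimal, even for Weyl coefficients with dominating real part. We also obtain the optimal constant in the Jitomirskaya--Last inequality for canonical systems. A second theorem places $q_H(ir)$ in the hyperbolic convex hull of the centres of the discs. With its help we show that the imaginary part of $q_H(ir)$ dominates if and only if $d(t)\to1$.
}

\section{Introduction}

A two-dimensional \emph{canonical system} is an equation
\begin{equation}\label{sys}
y'(t)=zJH(t)y(t),\qquad t\in(0,\infty),\qquad J\DE\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
with a complex parameter $z$. We call the coefficient $H$ a \emph{Hamiltonian} if
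\begin{Ilist}
\item $H(t)$ is real, symmetric, positive semi-definite and non-zero for almost all $t$;
\item $H$ is integrable on $(0,T)$ for each finite $T$, but not on $(0,\infty)$.
\end{Ilist}
Let $W(t,z)$ solve $\partial_tW\,J=zWH$ with $W(0,z)=I$, and let $z$ lie in the upper half-plane $\bb C^+$. The M\"obius transformation with matrix $W(t,z)$ maps the closure of $\bb C^+$ onto the \emph{Weyl disc} at $t$. As $t\to\infty$ these discs contract to a point $q_H(z)$. The function $q_H$ is the \emph{Weyl coefficient} of $H$. It is a Nevanlinna function or the constant $\infty$, and by de~Branges' theorem \cite{dB} it determines $H$ up to a change of the variable $t$. We write
\[
H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix},\quad
M(t)=\begin{pmatrix}m_1(t)&m_3(t)\\m_3(t)&m_2(t)\end{pmatrix}\DE\int_0^tH(s)\DD s,\quad
d(t)\DE\frac{\det M(t)}{m_1(t)m_2(t)},
\]
and $\theta_H(r)\DE\arg q_H(ir)$, so that $\sin\theta_H(r)=\Im q_H(ir)/|q_H(ir)|$.

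Our starting point is the main theorem of M.~Langer, R.~Pruckner and H.~Woracek in \cite{LPW}. Under the assumption
\begin{equation}\label{ass}
m_1(t)m_2(t)>0\qquad\text{for all }t>0,
\end{equation}
it states that
\begin{equation}\label{lpw}
\lim_{r\to\infty}\sin\theta_H(r)=0\quad\Longleftrightarrow\quad\lim_{t\to0}d(t)=0 .
\end{equation}
In this situation $q_H$ is said to have \emph{dominating real part}. The same paper proves the analogue of \eqref{lpw} for lower limits, gives a third, geometric, equivalent condition, and asks about a quantitative relation. J.~Reiffenstein \cite{Rei} then showed that
\begin{equation}\label{rei}
\Im q_H(ir)\asymp\frac1{rm_2(t)}\qquad\text{and}\qquad\sin\theta_H(r)\asymp\sqrt{d(t)}
\end{equation}
when $\det M(t)$ is of order $r^{-2}$. Here $\asymp$ means that the quotient of the two sides lies between positive constants independent of $H$ and $r$.

Related estimates have a long history. For strings, that is, for diagonal $H$, they go back to Kac and Krein \cite{KK} and Kasahara \cite{Kas}. For Jacobi operators the basic result is the inequality of Jitomirskaya and Last \cite{JL}. Versions in which the length scale is fixed by the Gram determinant of two solutions were developed in \cite{KKL,DT,AJ}. For canonical systems $|q_H|$ is estimated in \cite{HRS,LPWest}. To our knowledge the best constants in the estimates for non-diagonal Hamiltonians have not been found before.

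In this paper we ask for everything that the matrix $M(t)$ says about the number $q_H(ir)$. Theorem~\ref{main} gives the complete answer. It contains \eqref{lpw} and \eqref{rei}, and its proof uses neither.

Section~\ref{Sprel} collects standard facts, and Section~\ref{Sdisc} proves the main theorem. In Section~\ref{Scone} we represent $q_H(ir)$ as an average of $H$. This is used in Section~\ref{Slim} to compare upper and lower limits. Section~\ref{Sstair} contains the examples that show optimality at high energy.

\subsection*{Formulation of the main theorem}

Let $\varrho$ be the hyperbolic distance on $\bb C^+$, with line element $|\mathrm dw|/\Im w$. The map
\[
G(w)\DE\frac1{\Im w}\begin{pmatrix}|w|^2&\Re w\\ \Re w&1\end{pmatrix}
\]
identifies $\bb C^+$ with the set of real positive definite matrices of determinant $1$. If $\det M(t)>0$, put
\begin{equation}\label{p}
p_H(t)\DE\frac{m_3(t)+i\sqrt{\det M(t)}}{m_2(t)},\qquad\text{so that}\quad G(p_H(t))=\frac{M(t)}{\sqrt{\det M(t)}} .
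\end{equation}
This point has modulus $\sqrt{m_1(t)/m_2(t)}$, and the sine of its argument is $\sqrt{d(t)}$. Inequalities between matrices are meant in the sense of quadratic forms.

\begin{theorem}\label{main}
Let $r,t>0$.
\begin{Enumerate}
\item Let $H$ be a Hamiltonian with $\det M(t)>0$, and set $\delta\DE r\sqrt{\det M(t)}$. Then
\begin{equation}\label{disc}
\varrho\bigl(q_H(ir),p_H(t)\bigr)\le\log\Bigl(\delta+\frac1\delta\Bigr).
\end{equation}
Equivalently,
\begin{equation}\label{mat}
\frac{rM(t)}{1+\delta^2}\le G\bigl(q_H(ir)\bigr)\le\Bigl(1+\frac1{\delta^2}\Bigr)rM(t).
\end{equation}
\item Let $M_0$ be a real positive definite matrix, and form $\delta$ and $p$ from $M_0$ in the same way. For every $w\in\bb C^+$ with $\varrho(w,p)\le\log(\delta+1/\delta)$ there is a Hamiltonian $H$ with $M(t)=M_0$ and $q_H(ir)=w$.
\end{Enumerate}
\end{theorem}

\noindent
There are two ways to leave the imaginary axis. The first is exact and uses the solutions at a real energy. The second uses only $M$.

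\begin{addition}\label{add}\hfill
\begin{Enumerate}
\item Let $x\in\bb R$. Both parts of Theorem~\ref{main} remain true if $q_H(ir)$ is replaced by $q_H(x+ir)$, and $M(t)$ by $M_x(t)\DE\int_0^tW(s,x)H(s)W(s,x)^T\DD s$.
\item In the situation of Theorem~\ref{main}\,{\rm(i)} we have, for $\vartheta\in(0,\pi)$,
\begin{equation}\label{off}
\varrho\bigl(q_H(re^{i\vartheta}),p_H(t)\bigr)\le\log\Lambda(\delta,\vartheta),\qquad
\Lambda(\delta,\vartheta)\DE\frac{\delta+\delta^{-1}+\frac2{\sqrt3}|\cos\vartheta|}{\sin\vartheta}.
\end{equation}
For no $\delta$ and $\vartheta$ can $\Lambda$ be replaced by a number less than $(\delta+\delta^{-1})/\sin\vartheta$.
\end{Enumerate}
\end{addition}

\noindent
Call $H$ \emph{definite} if $\det M(t)>0$ for some $t$. Otherwise $q_H$ is a real constant or $\infty$. For definite $H$ and $r>0$ there is a unique $\hat t(r)$ with $\det M(\hat t(r))=r^{-2}$; see \S\ref{SSweyl}. At this point the radius in \eqref{disc} takes its least value, $\log2$, and we obtain the optimal form of \eqref{lpw} and \eqref{rei}.

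\begin{corollary}\label{two}
Let $H$ be definite, $r>0$ and $\hat t=\hat t(r)$. Then
\begin{equation}\label{sharp}
\frac12\sqrt{d(\hat t)}\le\frac{\Im q_H(ir)}{|q_H(ir)|}\le2\sqrt{d(\hat t)},
\qquad
\frac1{2rm_2(\hat t)}\le\Im q_H(ir)\le\frac2{rm_2(\hat t)} .
\end{equation}
All four constants are optimal. Moreover, there is a Hamiltonian satisfying \eqref{ass} whose Weyl coefficient has dominating real part and for which
\begin{equation}\label{both}
\liminf_{r\to\infty}\frac{\sin\theta_H(r)}{\sqrt{d(\hat t(r))}}=\frac12,\qquad
\limsup_{r\to\infty}\frac{\sin\theta_H(r)}{\sqrt{d(\hat t(r))}}=2 .
\end{equation}
\end{corollary}

\noindent
One can also fix the length scale by $m_1m_2$, as is done in \cite{JL,LPWest,LPW}.

\begin{corollary}\label{jl}
Let $r,t>0$ with $\eta\DE r\sqrt{m_1(t)m_2(t)}>0$. Set $A\DE\sqrt{m_1(t)/m_2(t)}$ and $C\DE\eta+1/\eta$. Then
\[
\frac AC\le|q_H(ir)|\le CA,\qquad \frac{A\,d(t)}C\le\Im q_H(ir)\le CA .
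\]
For each $\eta$, none of these four inequalities holds for all $H$ with a smaller $C$.
\end{corollary}

\begin{remark}
For $\eta=\frac18$ the constants $44$, $44$, $64$ and $\frac{79}2$ in \cite[\S2.6]{LPW} are thus all replaced by $\frac{65}8$. Applied to the shifted Hamiltonian from Addition~\ref{add}\,(i), the bounds for $|q_H|$ are the Jitomirskaya--Last inequality. At the scale $\eta=\frac12$ used in \cite{JL}, the constant $5+\sqrt{24}$ obtained there for Jacobi operators becomes $\frac52$. At the scale $\eta=1$ it becomes $2$.
\end{remark}

\noindent
The proof of \eqref{disc} pairs the Weyl solution with one real test function built from $M$ and applies the Cauchy--Schwarz inequality. This way of proceeding was suggested by the minimum principles of Cherkaev and Gibiansky \cite{CG} for media with complex moduli. The sharp constant comes from using both $M(s)\ge0$ and $M(s)\le M(t)$ for $s\le t$.

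\subsection*{A variant for upper and lower limits}

Knowledge of $M(t)$ for all $t$ gives a restriction that involves no constants. Let $\mc C_T$ be the closed convex cone generated by the matrices $M(t)$ with $0<t<T$.

\begin{theorem}\label{cone}
Let $H$ be definite.
\begin{Enumerate}
\item For every $r>0$ we have $G(q_H(ir))\in\mc C_\infty$.
\item Assume that $\det M(t)>0$ for all $t>0$. For each $T\in(0,\infty)$ there is $c>0$ such that for each $r>0$ one can find $B\in\mc C_T$ with
$B\le G(q_H(ir))\le(1+cr^{-2})B$.
\end{Enumerate}
\end{theorem}

\noindent
In the Klein model of the hyperbolic plane, (i) says that $q_H(ir)$ lies in the closed convex hull of the curve $p_H$. For instance, if \eqref{ass} holds, then
\[
\inf_t\frac{m_3}{m_2}\le\Re q_H(ir)\le\sup_t\frac{m_3}{m_2},\qquad
\inf_t\frac{m_1}{m_2}\le|q_H(ir)|^2\le\sup_t\frac{m_1}{m_2} .
\]

\begin{theorem}\label{lim}
Let $H$ be a Hamiltonian satisfying \eqref{ass}. Then
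\begin{align}
\liminf_{t\to0}\sqrt{d(t)}&\le\liminf_{r\to\infty}\sin\theta_H(r)\le2\liminf_{t\to0}\sqrt{d(t)},\label{inf}\\
\frac12\limsup_{t\to0}\sqrt{d(t)}&\le\limsup_{r\to\infty}\sin\theta_H(r)\le2\limsup_{t\to0}\sqrt{d(t)}.\label{sup}
\end{align}
The constants $1$ and $2$ in \eqref{inf} and the constant $\frac12$ in \eqref{sup} are optimal. Further, for $c\in[0,1]$, the equivalence
\begin{equation}\label{c}
\lim_{r\to\infty}\sin\theta_H(r)=c\quad\Longleftrightarrow\quad\lim_{t\to0}\sqrt{d(t)}=c
\end{equation}
is valid for all such $H$ if and only if $c=0$ or $c=1$.
\end{theorem}

\noindent
The case $c=0$ is \eqref{lpw}. The case $c=1$ says that $\Re q_H(ir)/\Im q_H(ir)\to0$ if and only if $m_3^2/(m_1m_2)\to0$. For regularly varying $m_1,m_2$ this is contained in \cite{LPWrv}; here no regularity is needed.

Two constants are not determined in this paper. One is the best factor on the right of \eqref{sup}, which lies in $[\frac\pi2,2]$ by Example~\ref{power}. The other is the best $\Lambda$ in \eqref{off} for $\vartheta\ne\frac\pi2$, which we know only up to a factor $1+1/\sqrt3$.

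\subsection*{Two examples}

The first example provides the extremal Hamiltonians for Theorem~\ref{main}. Set $E_1\DE\diag(1,0)$ and $E_2\DE\diag(0,1)$.

\begin{example}\label{three}
Let $a\ge0$, $b>0$, and let $K$ be equal to $E_1$ on $(0,a)$ and to $E_2$ on $(a,a+b)$. After $a+b$ let $K$ be a constant matrix of rank one, and denote the Weyl coefficient of this constant Hamiltonian by $\zeta\in\bb R\cup\{\infty\}$; every $\zeta$ can occur. Multiplying the two triangular transfer matrices gives
\[
q_K(z)=az+\frac1{-bz+1/\zeta}.
\]
We write $K_{a,b}$ for the case when the last piece is $E_1$. Then $\zeta=\infty$ and $q_{K_{a,b}}(z)=az-1/(bz)$. In particular, $K_{1,1}$ has $M(2)=I$ and $q_{K_{1,1}}(i)=2i$.
\end{example}

\begin{example}\label{power}
Let $c\in(0,1)$, $h_1(t)=t^{-c}$, $h_2(t)=t^c$ and $h_3(t)=1$. Then $d(t)=c^2$ for all $t$. We use the following case of \cite[\S\S1.1, 1.2]{LPWrv}: if $m_1,m_2$ are regularly varying at $0$ with positive indices $\rho_1\neq\rho_2$, and $m_3/\sqrt{m_1m_2}\to\sqrt{1-\alpha^2}$ where $\alpha=\frac{\rho_2-\rho_1}{\rho_2+\rho_1}$, then $\theta_H(r)\to\frac\pi2|\alpha|$. Here $\alpha=c$, so that
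\[
\lim_{r\to\infty}\sin\theta_H(r)=\sin\frac{\pi c}2>c .
\]
Hence \eqref{c} fails for every $c\in(0,1)$. Letting $c\to0$ shows that the factor $2$ in \eqref{sup} cannot be lowered below $\frac\pi2$.
\end{example}

\section{Preliminaries}\label{Sprel}

General references for this section are \cite{Rem} and \cite[\S2]{LPW}.

\subsection{The Weyl solution}\label{SSweyl}

Let $H$ be definite, $z\in\bb C^+$ and $q\DE q_H(z)$. Then $q\in\bb C^+$. The \emph{Weyl solution} is the solution $y$ of \eqref{sys} with $y(0)=(1,-q)^T$. Differentiating $y^*Jy$ gives
\begin{equation}\label{energy}
\frac1{2i}\,y(t)^*Jy(t)=\Im q-\Im z\int_0^ty^*Hy\DD s\ \ge\ 0 ,
\end{equation}
where the inequality expresses that $q$ lies in the Weyl disc at $t$.

Let $t_*\DE\max\{t\ge0:\det M(t)=0\}$. We have
\[
(\det M)'=\tr(HJMJ^T)\ge\lambda_{\min}(M)\tr H .
\]
Hence $\det M$ is an increasing bijection from $(t_*,\infty)$ onto $(0,\infty)$, and $\hat t$ is a decreasing bijection from $(0,\infty)$ onto $(t_*,\infty)$.

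\subsection{Hyperbolic distance}

We write $S\cdot w$ for the M\"obius action of $S\in\SL_2(\bb R)$. It preserves $\varrho$, and any two points $w',w\in\bb C^+$ can be moved by it to $i$ and $iv$, where $v=\exp\varrho(w,w')$. Since $\Im w\cdot G(w)$ is the real part of $\binom w1\binom w1^*$, we have
\begin{equation}\label{equiv}
G(S\cdot w)=SG(w)S^T .
\end{equation}
Together with $G(iv)=\diag(v,1/v)$ this shows that
\begin{equation}\label{loew}
\varrho(w,w')\le\log\lambda\quad\Longleftrightarrow\quad\lambda^{-1}G(w')\le G(w)\le\lambda G(w').
\end{equation}
In particular, \eqref{disc} and \eqref{mat} are equivalent. In terms of the diagonal entries of $G=G(w)$,
\begin{equation}\label{read}
\Im w=\frac1{G_{22}},\qquad\frac{\Im w}{|w|}=\frac1{\sqrt{G_{11}G_{22}}} .
\end{equation}

\subsection{Transformations of Hamiltonians}

A change of the variable $t$ leaves $q_H$ unchanged, and one such change makes $H$ \emph{trace-normalised}, that is, $\tr H=1$ a.e. The following rules are checked on the fundamental solution.
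\begin{Ilist}
\item For $\mu>0$ and $S\in\SL_2(\bb R)$, the Hamiltonian $\mu SHS^T$ has fundamental solution $SW(t,\mu z)S^{-1}$. Therefore
\begin{equation}\label{trafo}
q_{\mu SHS^T}(z)=S\cdot q_H(\mu z),\qquad p_{\mu SHS^T}(t)=S\cdot p_H(t).
\end{equation}
\item For $\alpha,\beta>0$ let $H^{\alpha,\beta}$ be obtained by dividing $h_1,h_2,h_3$ by $\alpha,\beta,\sqrt{\alpha\beta}$ respectively and then normalising the trace. By \eqref{trafo},
\begin{equation}\label{resc}
q_{H^{\alpha,\beta}}(z)=\sqrt{\beta/\alpha}\;q_H\bigl(z/\sqrt{\alpha\beta}\bigr).
\end{equation}
\item Replacing $h_3$ by $-h_3$ replaces $q_H(z)$ by $-\overline{q_H(-\bar z)}$.
\item For $x\in\bb R$ put $H_x\DE W(\cdot,x)HW(\cdot,x)^T$. Its fundamental solution is $W(t,x+z)W(t,x)^{-1}$, and so $(H_x)_{-x}=H$. If $H_x$ were integrable on $(0,\infty)$, its fundamental solution at $-x$ would be bounded, and $H$ would be integrable too. Thus $H\mapsto H_x$ is a bijection of the set of Hamiltonians. Since $W(t,x)\in\SL_2(\bb R)$, comparing Weyl discs gives
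\begin{equation}\label{shift}
q_{H_x}(z)=q_H(x+z).
\end{equation}
\end{Ilist}

\subsection{Convergence of Hamiltonians}\label{SSconv}

For trace-normalised Hamiltonians, $H_n\to H$ means weak convergence in $L^1(0,T)$ for every finite $T$. Every sequence of such Hamiltonians has a convergent subsequence. If $H_n\to H$, then $q_{H_n}\to q_H$ locally uniformly in the chordal metric; see \cite[\S2.1]{LPW}. A trace-normalised Hamiltonian is determined a.e.\ by its Weyl coefficient \cite{dB}.

\section{Proof of the main theorem}\label{Sdisc}

The essential case is $M(t)=I$.

\begin{proposition}\label{key}
Assume that $M(t)=I$, let $z=\delta e^{i\vartheta}\in\bb C^+$, and set $q\DE q_H(z)$. Then
\[
\frac{|q|^2}{\Im q}\le\Lambda(\delta,\vartheta).
\]
\end{proposition}

\begin{proof}\hfill
\begin{Elist}
\item Let $e\DE(0,1)^T$ and
\[
u(s)\DE\binom{1-m_2(s)}{m_3(s)},\qquad s\in[0,t].
\]
Then $u'=JHe$, $u(0)=(1,0)^T$ and $u(t)=0$. For the Weyl solution $y$ we obtain
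\[
(u^TJy)'=e^THJ^TJy+zu^TJ^2Hy=(e-zu)^THy .
\]
Since $u(0)^TJy(0)=q$, integration yields $-q=\int_0^t(e-zu)^THy\DD s$. The Cauchy--Schwarz inequality, \eqref{energy} and $\int_0^te^THe\DD s=1$ give
\begin{equation}\label{cs}
|q|^2\le\bigl(1-2I_1\Re z+I_2|z|^2\bigr)\frac{\Im q}{\Im z},
\qquad I_1\DE\int_0^te^THu\DD s,\quad I_2\DE\int_0^tu^THu\DD s .
\end{equation}

\item We show that $I_2\le1$. By definition,
\[
I_2=\int_0^t\Bigl[m_1'(1-m_2)^2+(m_3^2)'(1-m_2)+m_3^2h_2\Bigr]\DD s .
\]
Integrate the first two terms by parts. The boundary terms vanish because $m_1(0)=m_3(0)=0$ and $m_2(t)=1$. Hence
\[
I_2=2\int_0^t\bigl[m_1(1-m_2)+m_3^2\bigr]h_2\DD s .
\]
For $s\le t$ the matrix $I-M(s)$ is positive semi-definite, and so $m_3^2\le(1-m_1)(1-m_2)$. It follows that
\[
I_2\le2\int_0^t(1-m_2)h_2\DD s=1 .
\]

\item Integrating by parts once more, and using $m_3(t)=0$, we find
\[
I_1=\int_0^t\bigl[h_3(1-m_2)+h_2m_3\bigr]\DD s=\int_0^th_3(1-2m_2)\DD s .
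\]
Since $h_3^2\le h_1h_2$,
\[
I_1^2\le\int_0^th_1\DD s\cdot\int_0^th_2(1-2m_2)^2\DD s=\frac13 .
\]
Inserting the bounds for $I_1$ and $I_2$ in \eqref{cs} proves the assertion.\qedhere
\end{Elist}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Addition~\ref{add}]\hfill
\begin{Elist}
\item We first prove \eqref{off}; for $\vartheta=\frac\pi2$ this is \eqref{disc}. Put $z\DE re^{i\vartheta}$ and $\mu\DE\sqrt{\det M(t)}$. Choose $S\in\SL_2(\bb R)$ with $S\cdot p_H(t)=i$ and $S\cdot q_H(z)=iv$, where $\log v=\varrho(q_H(z),p_H(t))$. By \eqref{p} and \eqref{equiv}, the primitive of $K\DE\mu^{-1}SHS^T$ equals $I$ at $t$. By \eqref{trafo}, $q_K(\delta e^{i\vartheta})=iv$. Proposition~\ref{key} gives $v\le\Lambda(\delta,\vartheta)$.

\item Next we prove Theorem~\ref{main}\,(ii). Using \eqref{trafo} and a linear change of variable, we may assume that $M_0=I$, $t=2$, $r=\delta$ and $w=iv$ with $1\le v\le\delta+1/\delta$. Recall that
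\[
q_{K_{a,b}}(i\delta)=i\Bigl(a\delta+\frac1{b\delta}\Bigr).
\]
If $v\ge1/\delta$, take $b=1$ and $a=(v-1/\delta)/\delta\in[0,1]$. If $v<1/\delta$, then $\delta<1\le v$, and we take $a=1$ and $b=[\delta(v-\delta)]^{-1}>1$. In both cases $M(2)=I$ and $q_{K_{a,b}}(i\delta)=w$.

\item Part (i) of the addition follows from \eqref{shift}, since $M_x$ is the primitive of $H_x$ and $H\mapsto H_x$ is bijective. For the last claim in part (ii) let $z=\delta e^{i\vartheta}$, and take $a=b=1$ and $1/\zeta=2\Re z$ in Example~\ref{three}. Then $M(2)=I$ and
\[
q_K(z)=z+1/\bar z=(\delta+\delta^{-1})e^{i\vartheta}.
\]
The upper left entry of $G(q_K(z))$ is $(\delta+\delta^{-1})/\sin\vartheta$, and \eqref{loew} gives the claim.\qedhere
\end{Elist}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{two}]
For $t=\hat t$ the relation \eqref{mat} reads $\frac12rM(\hat t)\le G(q_H(ir))\le2rM(\hat t)$. Apply \eqref{read} and use $r^2m_1(\hat t)m_2(\hat t)=1/d(\hat t)$ to obtain \eqref{sharp}. The bounds for $\Im q_H$ are attained by Theorem~\ref{main}\,(ii) with $M_0=I$, $r=1$ and $w=2i$ or $w=i/2$. A Hamiltonian with \eqref{both} is constructed in Example~\ref{ex1}.
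\end{proof}

\begin{proof}[Proof of Corollary~\ref{jl}]
We may assume that $\det M(t)>0$. Otherwise normalise the trace, replace $H$ by $(1-\varepsilon)H+\frac\varepsilon2I$, and let $\varepsilon\to0$. Write $d=d(t)$ and $q=q_H(ir)$. Then $\delta=\eta\sqrt d\le\eta$ and $rm_2(t)=\eta/A$. The lower right entry in \eqref{mat} gives
\[
\Im q\ge\frac{A\eta d}{1+\eta^2d}\ge\frac{Ad}C .
\]
Let $\lambda\DE\delta+1/\delta$ and $p\DE p_H(t)$. The set \eqref{disc} is the Euclidean disc with centre $w_0=\Re p+\frac i2(\lambda+\lambda^{-1})\Im p$ and radius $R=\frac12(\lambda-\lambda^{-1})\Im p$. Hence $|w_0|^2-R^2=|p|^2=A^2$. As $\Im p=A\delta/\eta$,
\[
2R=\frac A\eta\Bigl(1+\frac{\delta^4}{1+\delta^2}\Bigr)\le\frac A\eta\Bigl(1+\frac{\eta^4}{1+\eta^2}\Bigr)=A\Bigl(C-\frac1C\Bigr).
\]
Thus $|w_0|+R=\sqrt{A^2+R^2}+R\le CA$ and $|w_0|-R=A^2/(|w_0|+R)\ge A/C$. This proves the remaining three inequalities. Equality occurs by Theorem~\ref{main}\,(ii) with $M_0=I$, $r=\eta$ and $w=iC^{\pm1}$.
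\end{proof}

\section{The Weyl coefficient as an average of the Hamiltonian}\label{Scone}

Theorem~\ref{cone} rests on the following identity, in which the weight is a scalar function.

\begin{lemma}\label{avg}
Let $H$ be definite and $r>0$. There are a non-increasing, locally absolutely continuous function $\omega\colon[0,\infty)\to[0,1]$ and a non-increasing function $N$ with real positive semi-definite values such that
\begin{alignat}{2}
G\bigl(q_H(ir)\bigr)&=2r\int_0^T\omega H\DD s+N(T),&\qquad&T\ge0,\label{rep}\\
\omega(a)&\ge r\tr\bigl[(M(b)-M(a))J^TN(b)J\bigr],&&0\le a<b.\label{tail}
\end{alignat}
\end{lemma}

\begin{proof}
Let $q\DE q_H(ir)$, let $y$ be the Weyl solution, and set $\psi\DE Jy$. Then $\psi(0)=(q,1)^T$ and $\psi'=irHJ\psi$. Split the Hermitian matrix $P\DE\psi\psi^*/\Im q$ as
\[
P=N-i\omega J
\]
with $N$ real symmetric and $\omega$ real. Then $N\ge0$ and $N(0)=G(q)$. Moreover $\omega=y^*Jy/(2i\Im q)$ and $y^*Hy=\Im q\cdot\tr(HJ^TNJ)$. So \eqref{energy} says that
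\begin{equation}\label{om}
\omega(t)=1-r\int_0^t\tr(HJ^TNJ)\DD s\ge0 .
\end{equation}
Taking real parts in $P'=ir(HJP+PJH)$ gives $N'=-2r\omega H$. Hence $N$ is non-increasing and \eqref{rep} holds. Finally, \eqref{tail} follows from \eqref{om}, because $\omega(b)\ge0$ and $N(s)\ge N(b)$ for $s\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Integration by parts shows that
\[
B_T\DE2r\int_0^T\omega H\DD s=2r\omega(T)M(T)+2r\int_0^T(-\omega')M\DD s\in\mc C_T .
\]
\begin{Elist}
\item Let $N_\infty\DE\lim_{T\to\infty}N(T)$. By \eqref{rep}, item (i) follows once we know that $N_\infty\in\mc C_\infty$. Assume that $N_\infty\ne0$, and let $B\in\mc C_\infty$ be a limit point of $M(b)/\tr M(b)$ as $b\to\infty$. By \eqref{tail} with $a=0$ we have $\tr[M(b)J^TN_\infty J]\le1/r$ for all $b$. Since $\tr M(b)\to\infty$, it follows that $\tr[BJ^TN_\infty J]=0$. The non-zero positive semi-definite matrices $B$ and $J^TN_\infty J$ therefore have rank one and orthogonal ranges. This means that $N_\infty$ is a positive multiple of $B$.

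\item In the situation of (ii) choose $a\in(0,T)$ so small that $M(T)-M(a)$ is positive definite. Then choose $\varepsilon>0$ with $M(a)\ge\varepsilon I$ and $M(T)-M(a)\ge\varepsilon I$. By \eqref{tail}, $\omega(a)\ge r\varepsilon\tr N(T)$. Hence
\[
B_T\ge2r\omega(a)M(a)\ge2r^2\varepsilon^2N(T).
\]
Now \eqref{rep} gives (ii) with $B=B_T$ and $c=1/(2\varepsilon^2)$.\qedhere
\end{Elist}
\end{proof}

\section{Proof of Theorem~\ref{lim}}\label{Slim}

If $H$ is not definite, then $d=0$ and $q_H$ is a non-zero real constant, so all limits vanish. Assume that $H$ is definite.

\begin{Elist}
\item The function $d\circ\hat t$ has the same upper and lower limits at $\infty$ as $d$ has at $0$. This is clear if $t_*=0$. If $t_*>0$, then $d=0$ on $(0,t_*]$ and $d(\hat t(r))\to d(t_*)=0$. Thus \eqref{sharp} implies \eqref{sup} and the second inequality in \eqref{inf}.

\item For the first inequality in \eqref{inf}, suppose that $d(t)\ge\gamma>0$ on $(0,T)$. Then $\det M(t)>0$ for all $t>0$. The positive semi-definite matrices with $|B_{12}|\le\sqrt{(1-\gamma)B_{11}B_{22}}$ form a closed convex cone, by the Cauchy--Schwarz inequality. This cone contains $\mc C_T$. With $G=G(q_H(ir))$ and $B$, $c$ from Theorem~\ref{cone}\,(ii), we get
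\[
\sin^2\theta_H(r)=\frac{\det G}{G_{11}G_{22}}\ge\frac{\det B}{(1+cr^{-2})^2B_{11}B_{22}}\ge\frac\gamma{(1+cr^{-2})^2}.
\]
Let $r\to\infty$. For a constant positive definite $H$ we have $q_H=p_H$, so the constant $1$ is optimal. The other two optimality claims are proved in Example~\ref{ex2}.

\item The equivalence \eqref{c} holds for $c=0$ by \eqref{sup}, and fails for $0<c<1$ by Example~\ref{power}. For $c=1$ the implication ``$\Leftarrow$'' follows from \eqref{inf}.

For ``$\Rightarrow$'' we use Kasahara's rescaling \cite{Kas} in the weighted form of \cite[\S2.7]{LPW}. Assume that $\cos\theta_H(r)\to0$. Let $t_n\to0$, and set
\[
\mu_n\DE\sqrt{m_1(t_n)m_2(t_n)},\qquad H_n\DE H^{m_1(t_n),m_2(t_n)} .
\]
At the point $2$, the primitive of $H_n$ has diagonal entries $1$ and off-diagonal entry $m_3(t_n)/\mu_n$. Pass to a subsequence with $H_n\to\widetilde H$. Then $\widetilde m_2(2)=1$, so $q_{\widetilde H}$ is finite. By \eqref{resc} and $\mu_n\to0$,
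\[
\Re q_{\widetilde H}(ir)=\lim_{n\to\infty}|q_{H_n}(ir)|\cos\theta_H(r/\mu_n)=0,\qquad r>0 .
\]
The identity theorem gives $q_{\widetilde H}(z)=-\overline{q_{\widetilde H}(-\bar z)}$. So changing the sign of $\widetilde h_3$ does not change the Weyl coefficient, and de~Branges' theorem yields $\widetilde h_3=0$ a.e. Hence $m_3(t_n)/\mu_n\to0$ along the subsequence. As $(t_n)$ was arbitrary, $d(t)\to1$.\qed
\end{Elist}

\section{Staircase Hamiltonians}\label{Sstair}

Let $(a_k)_{k\in\bb Z}$ and $(b_k)_{k\in\bb Z}$ be strictly increasing sequences with limits $0$ at $-\infty$ and $\infty$ at $+\infty$. The associated \emph{staircase} is the Hamiltonian $D$ with values in $\{E_1,E_2\}$ for which $(m_1,m_2)$ runs along the polygon with corners
\[
\ldots,\ (a_{k-1},b_{k-1}),\ (a_k,b_{k-1}),\ (a_k,b_k),\ (a_{k+1},b_k),\ \ldots
\]
Since $D$ is diagonal, we can write $q_D(ir)=iv(r)$ and $p_D(t)=iu(t)$, with $v>0$ and $u=\sqrt{m_1/m_2}$. By \eqref{trafo}, $JDJ^T$, which is $D$ with its diagonal entries interchanged, has Weyl coefficient $-1/q_D$.

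\begin{lemma}\label{corner}
Consider a sequence of staircases with $a_0=b_0=1$ along which $a_{-1}\to0$, $b_{-1}\to0$ and $a_1\to\infty$. Then $v(r)\to r+1/r$ locally uniformly on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $D=E_1$ on $(a_{-1}+b_{-1},1+b_{-1})$ and on $(2,1+a_1)$, and $D=E_2$ on $(1+b_{-1},2)$. Hence $D\to K_{1,1}$, and \S\ref{SSconv} applies.
\end{proof}

\noindent
To convert information on the modulus into information on the argument, set, for $\lambda>0$,
\[
H\DE SDS^T,\qquad S\DE\frac1{\sqrt{2\lambda}}\begin{pmatrix}\lambda&-1\\ \lambda&1\end{pmatrix}.
\]
Then $h_1=h_2>0$, so \eqref{ass} holds, and $H$ and $D$ have the same function $\hat t$. The point $S\cdot iv=\frac{i\lambda v-1}{i\lambda v+1}$ has modulus $1$, and \eqref{trafo} gives
\begin{equation}\label{F}
\sin\theta_H(r)=F(\lambda v(r)),\qquad\sqrt{d(t)}=F(\lambda u(t)),\qquad F(x)\DE\frac{2x}{1+x^2},
\end{equation}
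where $d$ refers to $H$.

\begin{example}\label{ex1}
Take $\lambda=1$, and $a_{-k}=1/k!$, $b_{-k}=1/(k!)^2$ for $k\ge1$. The remaining terms are irrelevant. Then $u(t)\to\infty$ as $t\to0$, so $d(t)\to0$. By \eqref{sharp}, $q_H$ has dominating real part. By \eqref{mat}, $v(r)\ge\frac12u(\hat t(r))\to\infty$. Hence \eqref{F} shows that
\[
\frac{\sin\theta_H(r)}{\sqrt{d(\hat t(r))}}=\frac{u(\hat t(r))}{v(r)}\bigl(1+{\rm o}(1)\bigr),\qquad r\to\infty .
\]
Apply Lemma~\ref{corner} to $D^{a_k,b_k}$ as $k\to-\infty$, with the indices shifted by $k$. By \eqref{resc}, $v(r)/u(\hat t(r))\to2$ along $r=(a_kb_k)^{-1/2}$. The same argument for $JDJ^T$ shows that this quotient tends to $\frac12$ along $r=(a_{k+1}b_k)^{-1/2}$. Together with \eqref{sharp}, this proves \eqref{both}.
\end{example}

\begin{example}\label{ex2}
Let $\kappa\ge6$ and $a_k=b_k=\kappa^{2k}$. On every interval $(0,\varepsilon)$ the range of $u$ is $[1,\kappa]$. Comparing corners shows that $(JDJ^T)^{1,\kappa^2}=D$. By \eqref{resc},
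\[
v(\kappa r)=\frac\kappa{v(r)},\qquad\text{and hence}\qquad v(\kappa^2r)=v(r).
\]
With $v_\kappa\DE\min v$, the lower and upper limits of $v$ at $\infty$ are therefore $v_\kappa$ and $\kappa/v_\kappa$.

We claim that $v_\kappa\to2$ as $\kappa\to\infty$. It is enough to consider $r\in[1/\kappa,\kappa]$. The upper left entry in \eqref{mat}, taken at the corners $(1,\kappa^{-2})$ and $(\kappa^2,1)$, gives
\[
\frac1{v(r)}\le\frac1r+\frac r{\kappa^2}\qquad\text{and}\qquad\frac1{v(r)}\le r+\frac1{r\kappa^2}.
\]
Hence $1/v(r)\le\frac13+\frac1\kappa\le\frac12$ on $[3,\kappa]$ and on $[1/\kappa,\frac13]$. On $[\frac13,3]$, Lemma~\ref{corner} shows that $v(r)\to r+1/r$ uniformly. This proves the claim.

The function $F$ decreases on $[1,\infty)$, and $xF(x)\to2$ as $x\to\infty$. So, as $\lambda\to\infty$, \eqref{F} yields
\[
\frac{\limsup_{r\to\infty}\sin\theta_H(r)}{\limsup_{t\to0}\sqrt{d(t)}}=\frac{F(\lambda v_\kappa)}{F(\lambda)}\to\frac1{v_\kappa},
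\qquad
\frac{\liminf_{r\to\infty}\sin\theta_H(r)}{\liminf_{t\to0}\sqrt{d(t)}}=\frac{F(\lambda\kappa/v_\kappa)}{F(\lambda\kappa)}\to v_\kappa .
\]
Letting $\kappa\to\infty$, we see that neither the constant $\frac12$ in \eqref{sup} nor the constant $2$ in \eqref{inf} can be improved.
\end{example}

\end{document}
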